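\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\sP}{\mathsf P}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bmu}{\boldsymbol\mu}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The short-circuit of a condenser]{The short-circuit of a condenser with touching plates: exact asymptotics of constrained Riesz energies and the limit distribution of charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
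Consider a neutral condenser in $\R^n$, $n\ge2$, with finitely many plates of finite perimeter, and minimize its $\alpha$-Riesz energy over charges of density at most $q$. We describe the short-circuit that develops between touching plates as $q\to\infty$. For $1<\alpha<3$, the energy multiplied by $q^{\alpha-1}$ $\Gamma$-converges to a multiple of the \emph{local} functional $\int\sigma^{\alpha+1}\,d\cH^{n-1}$ on the contact surface. For $\alpha=1$ the factor is $\log q$. The constants are computed, both for equally constrained plates and for the $\alpha$-Green problem, in which the negative plate is free. This yields the asymptotics of the minimal energy and the limit of the minimizers, also in an external field. For two plates and no field, the charges become uniformly distributed over the contact surface. For the condenser formed by an arbitrary bounded Borel set and its complement, the limit recovers the De Giorgi perimeter, finite or not, and we find the order of decay for fractal interfaces. In dimensions two and three, for $1<\alpha\le2$ and equal constraints, the asymptotic formula is a sharp lower bound for every set and every~$q$.
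\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with minimum energy problems for the \emph{$\alpha$-Riesz kernel} $\kappa_\alpha(x,y)=|x-y|^{\alpha-n}$ and a \emph{generalized condenser} $\mathbf A=(A_i)_{i\in I}$ in $\R^n$. Each plate $A_i$ has a sign and carries a measure $\mu^i$ of given mass $a_i$, and plates of opposite signs are allowed to touch. Opposite charges can then run together and cancel, so that the infimum of the energy is zero and is not attained. This is the \emph{short-circuit}, see \cite[Theorem~5.2]{FZ}.

Fuglede and Zorii \cite{FZ}, continuing \cite{D1,D2}, restored solvability by imposing upper constraints $\mu^i\le\xi^i$ of the kind introduced by Rakhmanov \cite{R} and Dragnev--Saff \cite{DS}. These papers and their sequels \cite{FZ2,Z} treat existence, uniqueness, variational inequalities and supports. For a single plate, the case of a ball with a Lebesgue constraint was solved recently in \cite{CDLO}. None of these results describes the short-circuit itself. How fast does the energy collapse when the constraint is released, where do the charges go, and which geometric property of the plates governs this?

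We answer these questions for constraints $q\,m_n|_{A_i}$, where $m_n$ is Lebesgue measure and $q\to\infty$, without assuming any smoothness of the plates. The main result, Theorem~\ref{th-gamma}, says that for $1\le\alpha<3$ the long-range Riesz energy becomes \emph{local}. After rescaling, it converges to a multiple of $\int\sigma^{\alpha+1}$, where $\sigma$ is the limit density of the charges on the contact surface. Theorem~\ref{th-min} deduces the behavior of minimal energies and minimizers for any number of plates. Theorem~\ref{th-any} treats complementary plates with an arbitrary interface, and Theorem~\ref{th-sharp} turns the asymptotic formula into a sharp inequality.

To give a particular case, let $D\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain with $\alpha$-Green kernel $g_D^\alpha$, where $1<\alpha\le2$. The condenser $(D,D^c)$ with a Lebesgue constraint on $D$ is the model example of \cite{FZ}. For it we obtain, as $q\to\infty$,
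\begin{equation}\label{green}
\min_{\mu\le q\,m_n|_D,\ \mu(D)=1}g_D^\alpha(\mu,\mu)\ \sim\ \frac{C_{n,\alpha}}{q^{\alpha-1}\,\cH^{n-1}(\partial D)^\alpha},
\end{equation}
where $C_{n,\alpha}$ is explicit and $C_{3,2}=4\pi/3$. The minimizers tend to the normalized surface measure on $\partial D$. Thus the limit shows none of the accumulation at edges and vertices familiar from equilibrium measures.

We know of no earlier result of this kind, apart from Newtonian junctions with planar or rotational symmetry. There the computation is elementary, and in the planar case it is the Mott--Schottky law for depletion layers \cite{Sze}. There are, however, several analogues. Uniform distribution and a local limit energy occur for hypersingular Riesz energies of point configurations, in the theorem of Hardin and Saff \cite{HS}. Perimeter is recovered from nonlocal functionals in \cite{BBM,Da}. The threshold $\alpha=1$ and its logarithm appear in nonlocal phase transitions \cite{ABS,SV}. Non-sharp inequalities between perimeter and negative Sobolev norms go back at least to \cite{CKO}, and counterparts for Wasserstein distances are studied in \cite{SS,CMO,CF,DuS}.

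Our method is to match a primal and a dual construction, both derived from a one-dimensional problem that we solve explicitly. The upper bound places neutral one-dimensional charges on lines crossing the contact surface. The lower bound tests the charges against nonlinear functions of mollified indicators of the plates. The idea of realizing an optimal profile by mollifying a $BV$ function is due to Poliakovsky \cite{P}. No maximum principle in $\R^n$ is used, which is why orders $\alpha>2$ are covered. We do not treat $\alpha\ge3$, where a flat double layer has infinite energy per unit area, and we prove the sharp inequality only for $n\le3$.

\section{Preliminaries}

\subsection{Energies}
Unless stated otherwise, $n\ge2$ and $1\le\alpha<\min\{3,n\}$. With $\widehat\nu(\zeta)=\int\exp(-ix\cdot\zeta)\,d\nu(x)$, put
\[
\|\nu\|^2:=\frac1{(2\pi)^n}\int|\zeta|^{-\alpha}|\widehat\nu|^2\,d\zeta,\qquad
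[v]^2:=\frac1{(2\pi)^n}\int|\zeta|^{\alpha}|\widehat v|^2\,d\zeta .
\]
The same notation is used on the real line. If $\nu$ is a difference of bounded positive measures of finite energy, then (see \cite{L})
\[
\kappa_\alpha(\nu,\nu):=\iint\kappa_\alpha\,d\nu\,d\nu=\gamma_{n,\alpha}\|\nu\|^2,\qquad
\gamma_{n,\alpha}=\frac{2^\alpha\pi^{n/2}\,\Gamma(\alpha/2)}{\Gamma((n-\alpha)/2)} .
\]
Parseval's identity gives
\begin{equation}\label{dual}
\Lambda\|\nu\|^2\ge2\int v\,d\nu-\Lambda^{-1}[v]^2\qquad(\Lambda>0)
\end{equation}
whenever $v\in C_0^\infty$, or both $v$ and $\nu$ belong to $L^2$. The subscript $0$ indicates compact support.

Write $\Delta_hv=v(\cdot+h)-v$ and $\Delta^2_hv=v(\cdot+h)+v(\cdot-h)-2v$. Plancherel's theorem yields
\begin{align}
[v]^2&=c_2\int\frac{\|\Delta_h^2v\|_{2}^2}{|h|^{n+\alpha}}\,dh,& c_2^{-1}&=\int\frac{(2-2\cos h_1)^2}{|h|^{n+\alpha}}\,dh,\label{second}\\
[v]^2&=c_1\int\frac{\|\Delta_hv\|_{2}^2}{|h|^{n+\alpha}}\,dh,& c_1^{-1}&=\int\frac{2-2\cos h_1}{|h|^{n+\alpha}}\,dh,\label{first}
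\end{align}
for $0<\alpha<4$ and $0<\alpha<2$ respectively. If $\alpha=1$, then $c_1\int_{S^{n-1}}|\theta_1|\,d\theta=1/\pi$.

\emph{Weak} convergence of measures means convergence on bounded continuous functions, and \emph{vague} convergence means convergence on $C_0$. We fix a smooth radial function $\eta$ with $\int\eta=1$, positive in the open ball $B(0,1)$ and zero outside it, and put $\eta_r=r^{-n}\eta(\cdot/r)$.

\subsection{Sets of finite perimeter}
Write $\cH=\cH^{n-1}$. For a set $E$ of finite perimeter $P(E)$, let $\partial^*E$ be its reduced boundary, $\bn_E$ its inner normal, and $\sP_E=\cH|_{\partial^*E}$. Thus $D1_E=\bn_E\sP_E$. We use the following standard facts, see \cite[Chapters~2 and~3]{AFP}, in particular Theorems~3.59, 3.61 and~3.108.

\begin{itemize}
\item[(P1)] If $y\in\partial^*E$, then as $\delta\to0$ the sets $(E-y)/\delta$ converge locally in measure to $\{z:z\cdot\bn_E(y)>0\}$, and their perimeter measures converge vaguely to that of this half-space. At $\cH$-a.e.\ point outside $\partial^*E$, the density of $E$ is $0$ or $1$.
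\item[(P2)] $\min\{m_n(B\cap E),m_n(B\setminus E)\}\le Cr\,\sP_E(B)$ for every open ball $B$ of radius $r$.
\item[(P3)] Let $\bu$ be a unit vector. On almost every line with direction $\bu$, the function $1_E$ agrees a.e.\ with a step function. Its finitely many jumps are located exactly at the points of $\partial^*E$ on the line, and they have the sign of $\bn_E\cdot\bu$. For Borel $K\subset\partial^*E$, the integral $\int_K|\bn_E\cdot\bu|\,d\cH$ is the measure of the projection of $K$ to $\bu^\perp$, counted with multiplicity.
\item[(P4)] $\int\phi\,|\Delta_h1_E|\,dx\le\int_0^1\!\int\phi(y-sh)\,|h\cdot\bn_E(y)|\,d\sP_E(y)\,ds$ for bounded continuous $\phi\ge0$.
\end{itemize}

Put $\Pi_\delta(x,N):=\delta^{1-n}\sP_E(B(x,N\delta))$. For fixed $N$ we have $\int\Pi_\delta(x,N)\,dx=O(\delta)$.

\begin{lemma}\label{l-blow}
Let $g_\delta$ be Borel functions with $0\le g_\delta\le C\,\Pi_\delta(\cdot,N)$. Suppose that $g_\delta(y+\delta z)\to g(y,z\cdot\bn_E(y))$ as $\delta\to0$, for all $y\in\partial^*E$ and $z\in\R^n$. Then for $\phi\in C_0(\R^n)$,
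\[
\lim_{\delta\to0}\frac1\delta\int\phi\,g_\delta\,dx=\int\phi(y)\int_{-N}^Ng(y,s)\,ds\,d\sP_E(y).
\]
\end{lemma}

\begin{proof}
With the convention $0/0=0$, Fubini's theorem gives
\[
\frac1\delta\int\phi\,g_\delta\,dx=\int d\sP_E(y)\int_{|z|<N}\frac{(\phi\,g_\delta)(y+\delta z)}{\Pi_\delta(y+\delta z,N)}\,dz .
\]
The integrand is bounded. By (P1), its denominator tends to the area of an $(n-1)$-dimensional disc of radius $(N^2-s^2)^{1/2}$, where $s=z\cdot\bn_E(y)$. This is also the area of the section of $B(0,N)$ at height $s$. Dominated convergence completes the proof.
\end{proof}

\section{Constrained minimum energy problems}

\subsection{Condensers and their contact surfaces}\label{sec-cond}
Let $\mathbf A=(A_i)_{i\in I}$ be a finite collection of mutually disjoint Borel sets of positive measure and finite perimeter. The index set is divided into nonempty parts $I^+$ and $I^-$. We put $A^\pm=\bigcup_{i\in I^\pm}A_i$ and assume that $A^+$ is bounded. Fix numbers $a_i>0$ with
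\[
\sum_{i\in I^+}a_i=\sum_{j\in I^-}a_j=:a,
\]
and a number $\vartheta\in[1,\infty]$. Let $\mathcal E_q$ be the class of vector measures $\bmu=(\mu^i)_{i\in I}$ such that each $\mu^i\ge0$ has finite energy, is carried by $A_i$ and has mass $a_i$, and
\begin{equation}\label{constr}
\mu^i\le q\,m_n\quad(i\in I^+),\qquad\mu^j\le\vartheta q\,m_n\quad(j\in I^-).
\end{equation}
This class is nonempty for large $q$. As in \cite{FZ}, write $R\bmu=\sum_{I^+}\mu^i-\sum_{I^-}\mu^j$.

The value $\vartheta=\infty$ means that the negative charge is unconstrained, which is the main setting of \cite{FZ}. \emph{In this case only}, we assume that there is a single negative plate, that it is closed, and that for some $c>0$
\begin{equation}\label{thick}
m_n(A^-\cap B(x,r))\ge c\,r^n\qquad(x\in A^-,\ 0<r<1).
\end{equation}
We use the convention $\infty\cdot0=0$.

For $i\in I^+$ and $j\in I^-$ put $\Sigma_{ij}=\partial^*A_i\cap\partial^*A_j$. By (P1) these sets are disjoint, and $\bn_{A_j}=-\bn_{A_i}$ on $\Sigma_{ij}$. Their union $\Sigma$ is the \emph{contact surface}. Put $\Sigma_i=\Sigma\cap\partial^*A_i$ for $i\in I$. Since densities of disjoint sets add, (P1) also shows that, up to $\cH$-null sets,
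\[
\Sigma=\partial^*A^+\cap\partial^*A^-,\qquad\Sigma_i=\partial^*A_i\cap\partial^*A^\mp\quad(i\in I^\pm).
\]
Finally, let
\[
\mathcal S:=\Bigl\{\sigma\in L^{\alpha+1}(\Sigma,\cH):\ \sigma\ge0,\ \int_{\Sigma_i}\sigma\,d\cH=a_i\text{ for all }i\in I\Bigr\},\qquad
\bmu_\sigma:=(\sigma\,\cH|_{\Sigma_i})_{i\in I}.
\]

\subsection{The flat condenser}\label{sec-flat}
In this subsection we work on the real line, with $1<\alpha<3$. For a function $V$ with derivative $w$, we understand $[V]^2$ as $(2\pi)^{-1}\int|\zeta|^{\alpha-2}|\widehat w|^2\,d\zeta$.

\begin{definition}
A \emph{charge profile} is a compactly supported measure $\rho=\rho^+-\rho^-$, where $\rho^+\le m_1$ and $\rho^-\le\vartheta m_1$ are probability measures carried by $(0,\infty)$ and $(-\infty,0]$ respectively. If $\vartheta=\infty$, no bound is imposed on $\rho^-$.

A \emph{test profile} is a pair $(V,t)$ with $t>0$, $0\le V'\in C_0^\infty(\R)$, $V(-\infty)\le0$ and $V(+\infty)\ge t$. If $\vartheta=\infty$, we also require $V\le0$ in a neighborhood of $(-\infty,0]$. Its \emph{cost} is
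\[
k(V,t):=[V]^2+2\int_0^\infty(t-V)_+\,dx+2\vartheta\int_{-\infty}^0V_+\,dx .
\]
\end{definition}

\begin{lemma}\label{l-flat}
We have $\inf_\rho\|\rho\|^2=\sup_{(V,t)}\{2t-k(V,t)\}$, and this common value $e_\alpha(\vartheta)$ is positive and finite. With $\ell_\alpha=\sqrt\pi\,\Gamma(\frac\alpha2)/\Gamma(\frac{\alpha-1}2)$,
\begin{align*}
e_\alpha(1)&=\frac{4\,\ell_\alpha^{\,\alpha}}{\Gamma(\alpha+2)},&
e_\alpha(\infty)&=\frac{4\,\ell_\alpha\,(1-1/\alpha)^{\alpha-1}}{\Gamma(\alpha+2)}&&(1<\alpha\le2),\\
e_\alpha(1)&=\frac{2^{\alpha+1}-4}{\Gamma(\alpha+2)\,|\cos\frac{\pi\alpha}2|},&
e_\alpha(\infty)&=\frac{\alpha}{\Gamma(\alpha+2)\,|\cos\frac{\pi\alpha}2|}&&(2\le\alpha<3).
\end{align*}
In particular, $e_2(1)=2/3$ and $e_2(\infty)=1/3$.
\end{lemma}

\begin{proof}
For a charge profile $\rho$ put $F(x)=\rho((x,\infty))$. Then $2\pi\|\rho\|^2=\int|\zeta|^{2-\alpha}|\widehat F|^2$ and $\int V\,d\rho=\int V'F\le[V]\,\|\rho\|$. Hence $\|\rho\|^2\ge2\int V\,d\rho-[V]^2\ge2t-k(V,t)$.

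For the converse, we shall find functions $F,w\ge0$ vanishing at infinity, and an interval $J=[x_0,x_1]$ with $x_0\le0<x_1$, such that
\begin{equation}\label{pair}
\widehat w=|\zeta|^{2-\alpha}\widehat F,\qquad F(x)=1-x_+-\vartheta x_-\ \text{ on }J,\qquad wF=0\ \text{ off }J.
\end{equation}
Moreover, $e:=\int wF$ will be positive and finite, $x_0$ will be $0$ if $\vartheta=\infty$, and $-F'$ will be a charge profile except that its support may be unbounded.

\emph{The case $2\le\alpha<3$.} Take $J=[-1/\vartheta,1]$ and $F=0$ off $J$. Put $w=F$ if $\alpha=2$, and otherwise
\[
w=\frac{|x|^{\alpha-3}*F}{2\,\Gamma(\alpha-2)\,|\cos\frac{\pi\alpha}2|}.
\]
All the requirements hold, and direct integration gives the stated values of $e$.

\emph{The case $1<\alpha<2$.} We superpose equilibrium measures of nested intervals, as in \cite{BR}. Let $K$ be the multiple of $|x|^{1-\alpha}$ with $\widehat K=|\zeta|^{\alpha-2}$. For $b\in[0,1]$ put $Q(x)=(1-x)(x+b)$. Let $\gamma=Q^{\alpha/2-1}/\Gamma(\alpha-1)$ on $(-b,1)$ and $\gamma=0$ elsewhere. It is classical that $U=K*\gamma$ is continuous, equals $1$ on $[-b,1]$, and decreases to $0$ on both sides, with $|U'|$ proportional to $|Q|^{-\alpha/2}$ off $[-b,1]$; see \cite[Chapter~II, Section~3]{L} and \cite{BGR}. Define
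\[
w_0(x)=\int_0^1r^{\alpha-2}\gamma(x/r)\,dr,\qquad F_0(x)=(K*w_0)(x)=\int_0^1U(x/r)\,dr .
\]
Then $w_0$ is supported in $[-b,1]$, $F_0(0)=1$, and
\begin{equation}\label{slope}
-F_0'(x)=\int_x^\infty|U'(y)|\,\frac{dy}y\quad(x>0),\qquad F_0'(x)=\int_{-\infty}^x|U'(y)|\,\frac{dy}{|y|}\quad(x<0).
\end{equation}
The first expression equals a constant $\lambda$ on $(0,1)$ and is smaller for $x>1$. If $b>0$, the second equals a constant $\lambda'$ on $(-b,0)$ and is smaller for $x<-b$. The ratio $\lambda'/\lambda$ is continuous in $b$, equals $1$ at $b=1$, and tends to $\infty$ as $b\to0$. Choose $b$ with $\lambda'/\lambda=\vartheta$, taking $b=1$ if $\vartheta=1$ and $b=0$ if $\vartheta=\infty$. Then $F=F_0(\cdot/\lambda)$, $w=\lambda^{\alpha-2}w_0(\cdot/\lambda)$ and $J=[-b\lambda,\lambda]$ satisfy \eqref{pair}.

The mutual energy of the equilibrium measures of two nested intervals is the mass of the measure on the smaller one. Hence
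\[
e=\lambda^{\alpha-1}\int\gamma\,dx\int_0^1\!\!\int_0^1\min\{r,r'\}^{\alpha-1}\,dr\,dr'=\frac{2\lambda^{\alpha-1}}{\alpha(\alpha+1)}\int\gamma\,dx .
\]
Beta integrals give $\int\gamma\,dx=2\ell_\alpha(\frac{1+b}2)^{\alpha-1}/\Gamma(\alpha)$, as well as $\lambda=\ell_\alpha$ for $b=1$ and $\lambda=2(1-1/\alpha)$ for $b=0$. This yields the stated values.

\emph{Conclusion.} In both cases put $V(x)=\int_{x_0}^xw$ and $t=V(x_1)$. By \eqref{pair}, $\|F'\|^2=[V]^2=e$, and
\[
e=\int_JwF=t-\int_0^{x_1}(t-V)\,dx-\vartheta\int_{x_0}^0V\,dx .
\]
Since $V$ is nondecreasing, this means that
\begin{equation}\label{tight}
2t-k(V,t)=e.
\end{equation}
It remains to approximate by genuine profiles. By the one-dimensional form of \eqref{first}, for $0<\beta<2$ the integral $\int|\zeta|^\beta|\widehat g|^2$ does not increase when $g$ is replaced by $(g-\epsilon)_+$.

If $\alpha<2$, replace $F(x)$ by $(F((1-\epsilon)x)-\epsilon)_+/(1-\epsilon)$. This gives a charge profile of energy at most $(1-\epsilon)^{-\alpha-1}e$. If $\alpha>2$, replace $w$ by $(w-\epsilon)_+$ in the definitions of $V$ and $t$. Thus in every case we may take $V'$ to have compact support. Finally, convolve $V$ with a smooth probability density supported in $(\epsilon,2\epsilon)$. The result is a test profile. These operations do not increase $[V]$, and they change $t$ and the other two terms of the cost by $o(1)$ as $\epsilon\to0$. Hence $\inf\|\rho\|^2\le e\le\sup\{2t-k\}$.
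\end{proof}

We record two scaling rules. For $\tau>0$, let $V_\tau=\tau^\alpha V(\cdot/\tau)$, and let $\rho_{\tau,q}$ be the image of $\tau\rho$ under $x\mapsto\tau x/q$. Then $\rho_{\tau,q}^+\le q\,m_1$, $\rho_{\tau,q}^-\le\vartheta q\,m_1$, and
\begin{equation}\label{scale}
k(V_\tau,\tau^\alpha t)=\tau^{\alpha+1}k(V,t),\qquad\|\rho_{\tau,q}\|^2=\tau^{\alpha+1}q^{1-\alpha}\|\rho\|^2 .
\end{equation}

\section{Main results}

\subsection{Formulations of the main results}
Put
\[
\Lambda_q=q^{\alpha-1},\quad e=e_\alpha(\vartheta)\quad\text{if }1<\alpha<3;\qquad\quad\Lambda_q=\log q,\quad e=\pi\quad\text{if }\alpha=1 .
\]
The first two theorems are stated under the assumptions of Section~\ref{sec-cond}.

\begin{theorem}\label{th-gamma}
\textup{(i)} Let $q\to\infty$ along a sequence, and let $\bmu_q\in\mathcal E_q$ be such that $\Lambda_q\|R\bmu_q\|^2$ is bounded. Then $(\bmu_q)$ has a weakly convergent subsequence. The limit of any such subsequence is $\bmu_\sigma$ for some $\sigma\in\mathcal S$, and along this subsequence
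\[
\liminf\Lambda_q\|R\bmu_q\|^2\ge e\int_\Sigma\sigma^{\alpha+1}\,d\cH .
\]
\textup{(ii)} For every $\sigma\in\mathcal S$ there are $\bmu_q\in\mathcal E_q$, defined for all large $q$, such that $\bmu_q\to\bmu_\sigma$ weakly and
\[
\lim_{q\to\infty}\Lambda_q\|R\bmu_q\|^2=e\int_\Sigma\sigma^{\alpha+1}\,d\cH .
\]
\end{theorem}

Let $f_i$, $i\in I$, be bounded continuous functions on $\R^n$, and put $f=f_i+f_j$ on $\Sigma_{ij}$. We consider the Gauss functional, with the external field scaled to the size of the energy, and its limit:
\[
G_q(\bmu):=\Lambda_q\|R\bmu\|^2+2\sum_{i\in I}\int f_i\,d\mu^i,\qquad
G(\sigma):=\int_\Sigma\bigl(e\,\sigma^{\alpha+1}+2f\sigma\bigr)\,d\cH .
\]
For $I'\subset I^+$, let $\mathcal N(I')$ be the set of $j\in I^-$ such that $\cH(\Sigma_{ij})>0$ for some $i\in I'$.

\begin{theorem}\label{th-min}
Suppose that
\begin{equation}\label{hall}
\sum_{i\in I'}a_i\le\sum_{j\in\mathcal N(I')}a_j\quad\text{for every }I'\subset I^+.
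\end{equation}
Then $G$ has a unique minimizer $\sigma_*$ in $\mathcal S$, and $\inf_{\mathcal E_q}G_q\to G(\sigma_*)$. Any $\bmu_q\in\mathcal E_q$ with $G_q(\bmu_q)-\inf_{\mathcal E_q}G_q\to0$, in particular any minimizers, converge weakly to $\bmu_{\sigma_*}$. If \eqref{hall} fails, then $\inf_{\mathcal E_q}G_q\to\infty$.

If $f=0$, then $\sigma_*$ is constant on each $\Sigma_{ij}$. For two plates, \eqref{hall} means that $\cH(\Sigma)>0$, and then
\begin{equation}\label{TF}
\sigma_*=\Bigl(\frac{2\,(c-f)_+}{(\alpha+1)\,e}\Bigr)^{1/\alpha},
\end{equation}
where the constant $c$ is determined by $\int_\Sigma\sigma_*\,d\cH=a$. In particular, for two plates and no field, both charges tend to $a\,\cH|_\Sigma/\cH(\Sigma)$, and
\[
\lim_{q\to\infty}\Lambda_q\inf_{\mathcal E_q}\|R\bmu\|^2=\frac{e\,a^{\alpha+1}}{\cH(\Sigma)^\alpha}.
\]
\end{theorem}

Now let $E$ be \emph{any} bounded Borel set of positive measure, and let $\vartheta<\infty$. Denote by $W_q(E)$ the infimum of $\|\mu^+-\mu^-\|^2$ over positive measures $\mu^+\le q\,m_n|_E$ and $\mu^-\le\vartheta q\,m_n|_{E^c}$ of mass $a$. Put
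\[
\omega(r):=\int\eta_r(h)\,m_n\bigl(E\setminus(E+h)\bigr)\,dh .
\]

\begin{theorem}\label{th-any}
\textup{(i)} We have $\lim_{q\to\infty}\Lambda_qW_q(E)=e\,a^{\alpha+1}P(E)^{-\alpha}$, where the right side is $0$ if $P(E)=\infty$.

\textup{(ii)} Let $\alpha>1$. There is $C=C(n,\alpha,\eta)$ such that, for all $q,r>0$,
\[
W_q(E)\le\frac{C\,a^2r^\alpha}{\omega(r)}\quad\text{if }q\,\omega(r)\ge a,\qquad\quad
W_q(E)\ge\frac{a^2r^\alpha}{C\,\omega(r)}\quad\text{if }q\,\omega(r)\le\frac a{4\vartheta}.
\]
In particular, if $\omega(r)\asymp r^{n-d}$ as $r\to0$, where $n-1\le d<n$, then $W_q(E)\asymp q^{1-\alpha/(n-d)}$ as $q\to\infty$.
\end{theorem}

\begin{theorem}\label{th-sharp}
Let $n\in\{2,3\}$, $1<\alpha\le2$, $\alpha<n$ and $\vartheta=1$. Then for every such $E$ and all $a,q>0$,
\begin{equation}\label{sharp}
W_q(E)\ge\frac{e_\alpha(1)\,a^{\alpha+1}}{q^{\alpha-1}P(E)^\alpha}.
\end{equation}
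\end{theorem}

By Theorem~\ref{th-any}(i), the constant in \eqref{sharp} cannot be improved for any single set of finite perimeter.

\subsection{On the ranges of $\alpha$}

\begin{remark}
If $0<\alpha<1$ and $\vartheta<\infty$, plates of finite perimeter do not short-circuit. Indeed, $[1_{A^+}]<\infty$ by \eqref{first} and (P4). Hence \eqref{dual} gives $\|R\bmu\|^2\ge a^2/[1_{A^+}]^2$ on $\mathcal E_q$, for every $q$.
\end{remark}

\begin{remark}
Inequality \eqref{sharp} is false for $n=3$ and $2<\alpha<3$. Let $F=(1-|x|)_+$, and let $-\rho$ be the derivative of $F(x+1)-F(x-1)$. Since the kernel $|x|^{\alpha-3}$ is positive, $\|\rho\|^2<2e_\alpha(1)$. Let $B'$ be a disc of radius $L$, and take $E=B'\times(-1,1)$, $\nu=m_2|_{B'}\otimes\rho$, $q=1$ and $a=2\pi L^2$. As in \eqref{lines} below, $\|\nu\|^2\le\frac a2\|\rho\|^2$. Since $P(E)/a\to1$ as $L\to\infty$, \eqref{sharp} fails for large $L$.
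\end{remark}

\section{Proofs of Theorems \ref{th-gamma} and \ref{th-min}}

\subsection{The basic lower estimate}
If $\alpha>1$, let $(V,t)$ be any test profile and put $k=k(V,t)$. If $\alpha=1$, put $t=k=\pi$, and let $V$ be smooth and nondecreasing, with $V=0$ on $(-\infty,1]$ and $V=t$ on $[2,\infty)$.

\begin{lemma}\label{l-lower}
Let $S$ and $T$ be disjoint Borel sets of finite perimeter, with $T=A^-$ if $\vartheta=\infty$. For $q$ in a sequence tending to $\infty$, let $\mu_q^\pm$ be bounded positive measures of finite energy, where $\mu_q^-\le\vartheta q\,m_n$ is carried by $T$. Let $0\le\mu_q\le\mu_q^+$ satisfy $\mu_q\le q\,m_n|_S$ and $\mu_q\to\mu$ vaguely. Assume that either $\mu_q=\mu_q^+$ for all $q$, or $V\ge0$. Then for all $0\le\varphi\in C_0(\R^n)$,
\begin{equation}\label{lower}
L:=\liminf\Lambda_q\|\mu_q^+-\mu_q^-\|^2\ge2t\int\varphi^\alpha\,d\mu-k\int_{\partial^*S\cap\partial^*T}\varphi^{\alpha+1}\,d\cH .
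\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: transplanting the profile.} Let $E$ be one of the sets $S$ and $T^c$, so that $S\subset E\subset T^c$. The function $Y(s)=\int_{\{z_1<s\}}\eta\,dz$ maps $(-1,1)$ diffeomorphically onto $(0,1)$. Choose $M$ with $\operatorname{supp}V'\subset(-M,M)$. There is a smooth $\Phi$ on $[0,1]$, constant near each endpoint, such that $V(s)=\Phi(Y(s/M))$ for all $s$. If $\vartheta<\infty$, put
\[
v_\delta=\Phi(\eta_{M\delta}*1_E).
\]
If $\vartheta=\infty$, choose $\epsilon\in(0,M/2)$ with $V\le0$ on $(-\infty,2\epsilon]$. Take a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,\epsilon]$ and $1$ on $[2\epsilon,\infty)$. Let $\Phi_1\le0$ and $\Phi_2$ correspond to $(1-\chi)V$ and $\chi V$ in the way that $\Phi$ corresponds to $V$. By \eqref{thick}, there is $c_0\in(0,1)$ such that $\eta_r*1_E\le1-c_0$ on $T$ for $r<1$. Take a smooth $\Theta\ge0$ with $\Theta=0$ on $[0,1-c_0]$ and $\Theta(1)=1$, and put
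\[
v_\delta=\Phi_1(\eta_{M\delta}*1_E)+\Phi_2(\eta_{M\delta}*1_E)\,\Theta(\eta_{\epsilon\delta}*1_E).
\]
In this case $v_\delta\le0$ everywhere on $T$ for small $\delta$.

In both cases $v_\delta$ is smooth and uniformly bounded, and $v_\delta\ge0$ if $V\ge0$. With $v^\circ=V(+\infty)1_E+V(-\infty)1_{E^c}$, we have
\begin{gather}
v_\delta(y+\delta z)\to V(z\cdot\bn_E(y))\quad\text{for }y\in\partial^*E,\text{ locally uniformly in }z,\label{v1}\\
|\nabla^jv_\delta|\le C\delta^{-j}\min\{1,\Pi_\delta(\cdot,M)\}\quad(j=1,2),\label{v2}\\
\eta_\delta*|v_\delta-v^\circ|\le C\,\Pi_\delta(\cdot,M+1).\label{v3}
\end{gather}
Indeed, \eqref{v1} follows from (P1), and \eqref{v2} from $\nabla(\eta_r*1_E)=\eta_r*D1_E$. For \eqref{v3}, note that by (P2) one of $E$ and $E^c$ fills all but a fraction $C\,\Pi_\delta(x,M+1)$ of $B(x,(M+1)\delta)$. On $B(x,\delta)$, the function $v_\delta$ then differs from $V(+\infty)$, respectively $V(-\infty)$, by at most $C\,\Pi_\delta(x,M+1)$. Note that \eqref{v3} implies $\|v_\delta-v^\circ\|_1=O(\delta)$.

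\emph{Step 2: reduction.} Take finitely many sets $E_l\in\{S,T^c\}$, numbers $\tau_l>0$, and functions $0\le\phi_l\in C_0^\infty$ with $\sum\phi_l\le1$. Write $t_l=\tau_l^\alpha t$, $V_l=\tau_l^\alpha V(\cdot/\tau_l)$ and $\sP_l=\sP_{E_l}$. We shall prove that
\begin{equation}\label{finite}
L\ge\sum_l\Bigl(2t\,\tau_l^\alpha\int\phi_l\,d\mu-k\,\tau_l^{\alpha+1}\int\phi_l\,d\sP_l\Bigr).
\end{equation}
This implies \eqref{lower}. To see this, take a fine smooth partition of unity on $\operatorname{supp}\varphi$, and to each of its members $\phi$ attach a number $\tau>0$ close to the values of $\varphi$ on $\operatorname{supp}\phi$. Given a smooth $\psi$ with $0\le\psi\le1$, split $\phi$ into $\phi\psi$, used with the set $T^c$, and $\phi(1-\psi)$, used with the set $S$. Refining the partition in \eqref{finite}, we obtain
\[
L\ge2t\int\varphi^\alpha\,d\mu-k\int\varphi^{\alpha+1}\psi\,d\sP_T-k\int\varphi^{\alpha+1}(1-\psi)\,d\sP_S .
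\]
Now let $\psi\to1_{\partial^*S}$ in $L^1(\sP_S+\sP_T)$.

To prove \eqref{finite}, let $v_l$ and $v_l^\circ$ be the functions of Step~1 for $E_l$ and $V_l$, and put $v=\sum\phi_lv_l\in C_0^\infty$. Define
\[
p_l=1_{E_l}(t_l-v_l)_++\vartheta\,1_{E_l^c}(v_l)_+ ,
\]
omitting the second term if $\vartheta=\infty$. Then $p_l\le C|v_l-v_l^\circ|$. Our hypotheses give $\int v\,d\mu_q^+\ge\int v\,d\mu_q$. Hence \eqref{dual} and the constraints yield
\begin{equation}\label{basic}
\Lambda_q\|\mu_q^+-\mu_q^-\|^2\ge2\sum_lt_l\int\phi_l\,d\mu_q-2q\sum_l\int\phi_l\,p_l\,dx-\Lambda_q^{-1}[v]^2 .
\end{equation}

\emph{Step 3: the case $\alpha>1$.} Take $\delta=1/q$. Since $\|p_l\|_1=O(\delta)$, replacing $p_l$ by $\eta_\delta*p_l$ changes $\int\phi_lp_l$ by $O(\delta^2)$. By (P1), \eqref{v1} and \eqref{v3}, Lemma~\ref{l-blow} applies to $\eta_\delta*p_l$. It gives
\begin{equation}\label{pen}
\limsup q\int\phi_l\,p_l\,dx\le\Bigl(\int_0^\infty(t_l-V_l)_++\vartheta\int_{-\infty}^0(V_l)_+\Bigr)\int\phi_l\,d\sP_l .
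\end{equation}
Next, by \eqref{second},
\[
\Lambda_q^{-1}[v]^2=c_2\int\frac{\delta^{-1}\|\Delta^2_{\delta h}v\|_2^2}{|h|^{n+\alpha}}\,dh .
\]
By \eqref{v2}, $\|\nabla v\|_1\le C$ and $\|\nabla^2v\|_2^2\le C\delta^{-3}$. The numerator is therefore at most $C\min\{|h|,|h|^4\}$, which provides an integrable majorant.

For fixed $h$ we have $\Delta^2_{\delta h}v=\sum\phi_l\,\Delta^2_{\delta h}v_l+O(\delta)$, with the error supported in a fixed compact set. By convexity, $|\sum\phi_l\,\Delta^2_{\delta h}v_l|^2\le\sum\phi_l\,|\Delta^2_{\delta h}v_l|^2$. By \eqref{v1} and \eqref{v2}, Lemma~\ref{l-blow} applies to $|\Delta^2_{\delta h}v_l|^2$, and so
\[
\limsup\delta^{-1}\|\Delta^2_{\delta h}v\|_2^2\le\sum_l\int\phi_l\int_\R\bigl|\Delta^2_{h\cdot\bn_{E_l}}V_l\bigr|^2\,ds\,d\sP_l .
\]
For any unit vector $\bn$, Plancherel's theorem gives $c_2\int|h|^{-n-\alpha}\int_\R|\Delta^2_{h\cdot\bn}V_l|^2\,ds\,dh=[V_l]^2$. By the reverse Fatou lemma,
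\[
\limsup\Lambda_q^{-1}[v]^2\le\sum_l[V_l]^2\int\phi_l\,d\sP_l .
\]
Together with \eqref{basic}, \eqref{pen} and \eqref{scale}, this proves \eqref{finite}.

\emph{Step 4: the case $\alpha=1$.} Take $\delta=1/(q\log q)$. The middle term on the right of \eqref{basic} is $O(q\delta)=o(1)$. In \eqref{first}, the ranges $|h|<\delta$ and $|h|>1$ contribute $O(1)$, because $\|\nabla v\|_2^2\le C/\delta$ and $\|v\|_2\le C$.

For the remaining range put $\bar v=\sum\phi_lt_l1_{E_l}$. Then $\|v-\bar v\|_2^2\le C\delta$, so $\|\Delta_hv\|_2\le\|\Delta_h\bar v\|_2+C\delta^{1/2}$. Also $\Delta_h\bar v=\sum\phi_lt_l\Delta_h1_{E_l}+O(|h|)$. Convexity and (P4) thus give, as $h\to0$,
\[
\|\Delta_h\bar v\|_2^2\le\sum_lt_l^2\int\phi_l\,|h\cdot\bn_{E_l}|\,d\sP_l+o(|h|).
\]
Since $\delta\int_{|h|>\delta}|h|^{-n-1}\,dh=O(1)$, integration over $\delta<|h|<1$ yields
\[
[v]^2\le\Bigl(\frac1\pi\sum_lt_l^2\int\phi_l\,d\sP_l+o(1)\Bigr)\log\frac1\delta .
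\]
As $\log(1/\delta)\sim\Lambda_q$ and $t_l^2/\pi=k\tau_l^2$, we again obtain \eqref{finite}.
\end{proof}

\subsection{Proof of Theorem \ref{th-gamma}(i)}
The masses are bounded, so there are vaguely convergent subsequences. Take any of them, with $\mu_q^i\to\mu^i$ for all $i$. The positive components converge weakly, since $A^+$ is bounded. As $\|R\bmu_q\|\to0$, we have $\int v\,dR\bmu_q\to0$ for all $v\in C_0^\infty$. Hence $\sum_{I^+}\mu^i=\sum_{I^-}\mu^j=:\mu$. The negative components therefore lose no mass, and they also converge weakly.

Apply Lemma~\ref{l-lower} with $S=A^+$, $T=A^-$ and $\mu_q=\mu_q^+=\sum_{I^+}\mu_q^i$. Since $L<\infty$, replacing $\varphi$ in \eqref{lower} by its multiples shows that
\[
\int\psi\,d\mu\le C\,\|\psi\|_{L^{1+1/\alpha}(\Sigma,\cH)}\qquad(0\le\psi\in C_0).
\]
Thus $\mu=\sigma\,\cH|_\Sigma$ with $\sigma\in L^{\alpha+1}(\Sigma,\cH)$. Letting $\varphi\to\sigma$ in $L^{\alpha+1}(\Sigma,\cH)$, we get $L\ge(2t-k)\int_\Sigma\sigma^{\alpha+1}\,d\cH$. If $\alpha=1$, then $2t-k=\pi=e$. If $\alpha>1$, take the supremum over test profiles and use Lemma~\ref{l-flat}. This proves the inequality.

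It remains to identify the components. For $i\in I^+$, apply Lemma~\ref{l-lower} with $S=A_i$, $T=A^-$, $\mu_q=\mu_q^i$ and any profile with $V\ge0$. As above, $\mu^i$ is absolutely continuous with respect to $\cH|_{\Sigma_i}$. If $\vartheta<\infty$, the same conclusion for $j\in I^-$ follows on exchanging the signs and replacing $q$ by $\vartheta q$. If $\vartheta=\infty$, there is only one negative plate and nothing to prove. The sets $\Sigma_i$ with indices of one sign partition $\Sigma$. Hence $\mu^i=\sigma\,\cH|_{\Sigma_i}$ for all $i\in I$, and $\sigma\in\mathcal S$.\qed

\subsection{Proof of Theorem \ref{th-gamma}(ii)}
Fix $\epsilon\in(0,1/2)$, and write $\bn=\bn_{A_i}$ on $\Sigma_{ij}$. Call a compact set $K\subset\Sigma_{ij}$ a \emph{cell} with direction $\bu\in S^{n-1}$ if $\bn\cdot\bu\ge1-\epsilon$ on $K$, and there is $r>\operatorname{diam}K$ such that, for every $y\in K$,
\begin{equation}\label{cell}
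y+s\bu\in A_i\quad\text{and}\quad y-s\bu\in A_j\quad\text{for a.e.\ }s\in(0,r).
\end{equation}
Since $A_i\cap A_j=\varnothing$, a cell projects injectively onto a set $K'\subset\bu^\perp$. By (P3), the measure $(\bn\cdot\bu)\,\cH|_K$ projects onto Lebesgue measure on $K'$.

Apply (P3) to $A_i$ and $A_j$ for each direction in a sufficiently fine finite net. It follows that $\cH$-a.e.\ $y\in\Sigma_{ij}$ satisfies $\bn\cdot\bu\ge1-\epsilon$ and \eqref{cell} for some $\bu$ in the net and some $r>0$. By inner regularity, finitely many disjoint cells cover $\Sigma$ up to a set of arbitrarily small measure. Compact subsets of cells are cells. Hence $\sigma$ can be approximated in $L^{\alpha+1}$, to within $\epsilon$, by a finite sum
\[
\sigma'=\sum_l\tau_l\,(\bn\cdot\bu_l)\,1_{K_l},\qquad\tau_l>0,
\]
where the $K_l$ are disjoint cells with directions $\bu_l$. Multiplying by constants close to $1$, we may arrange that $\sigma'$ and $\sigma$ have the same integral over each $\Sigma_{ij}$. Then $\sigma'\in\mathcal S$.

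If $\alpha>1$, choose a charge profile $\rho$ with $\|\rho\|^2\le e+\epsilon$, and put $\rho_l=\rho_{\tau_l,q}$. If $\alpha=1$, fix $r>0$ smaller than the numbers $r$ in \eqref{cell} for all the $K_l$, and smaller than one third of their mutual distances. Put
\[
d\rho_l(s)=\frac{\tau_l}{\log(rq)}\,\frac{ds}s\quad\text{on }1/q<|s|<r .
\]
The absolute value of this density is at most $q$ for large $q$. With $F(s)=\rho_l((s,\infty))$, the energy $\|\rho_l\|^2=(2\pi)^{-1}\int|\zeta||\widehat F|^2$ is the least Dirichlet integral of an extension of $F$ to a half-plane. The radial extension shows that it is at most $\pi\tau_l^2/\log(rq)$. In both cases, using \eqref{scale} and $\alpha<3$ in the first, we have
\begin{equation}\label{rho}
\limsup\Lambda_q\|\rho_l\|^2\le(e+\epsilon)\,\tau_l^{\alpha+1},\qquad\int|s|\,d|\rho_l|=o\bigl(\Lambda_q^{-1/2}\bigr).
\end{equation}

Let $\nu_l^\pm$ be the image of $(\bn\cdot\bu_l)\,\cH|_{K_l}\otimes\rho_l^\pm$ under $(y,s)\mapsto y+s\bu_l$, and put $\nu_l=\nu_l^+-\nu_l^-$. For large $q$, the $\nu_l$ are supported in fixed neighborhoods of the $K_l$ with disjoint closures. If $K_l\subset\Sigma_{ij}$, then \eqref{cell} and Fubini's theorem give $\nu_l^+\le q\,m_n|_{A_i}$ and, for $\vartheta<\infty$, $\nu_l^-\le\vartheta q\,m_n|_{A_j}$. For $\vartheta=\infty$, the measure $\nu_l^-$ is carried by the closed set $A^-$. It has finite energy, because it has bounded density if $\alpha=1$, while $\nu_l^-(B(x,s))\le Cs^{n-1}$ suffices if $\alpha>1$.

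Assigning these measures to their plates, we obtain $\bmu_q\in\mathcal E_q$ with $R\bmu_q=\sum\nu_l$ and $\bmu_q\to\bmu_{\sigma'}$ weakly.

To estimate $\|\nu_l\|$, take $\bu_l$ as the last coordinate vector, and write $K_l$ as the graph of a function $g$ over $K_l'$. Then
\[
\widehat\nu_l(\zeta',\zeta_n)=\widehat\rho_l(\zeta_n)\int_{K_l'}\exp\bigl(-i\zeta'\cdot y'-i\zeta_ng(y')\bigr)\,dy' .
\]
Using $|\zeta|^{-\alpha}\le|\zeta_n|^{-\alpha}$ and Plancherel's theorem in $\zeta'$, we get
\begin{equation}\label{lines}
\|\nu_l\|^2\le m_{n-1}(K_l')\,\|\rho_l\|^2 .
\end{equation}
If $l\ne l'$, the kernel is smooth on the product of the two neighborhoods. Since $\rho_l$ and $\rho_{l'}$ have total mass zero,
\[
|\kappa_\alpha(\nu_l,\nu_{l'})|\le C\int|s|\,d|\rho_l|\int|s|\,d|\rho_{l'}|=o(\Lambda_q^{-1}).
\]
Hence, by \eqref{rho} and \eqref{lines},
\[
\limsup\Lambda_q\|R\bmu_q\|^2\le(e+\epsilon)\sum_l\tau_l^{\alpha+1}m_{n-1}(K_l')\le\frac{e+\epsilon}{(1-\epsilon)^\alpha}\int_\Sigma(\sigma')^{\alpha+1}\,d\cH .
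\]
Let $\epsilon\to0$ and use a diagonal argument. The matching lower bound is part~(i).\qed

\subsection{Proof of Theorem \ref{th-min}}
The class $\mathcal S$ is nonempty exactly when there is a nonnegative matrix $(Q_{ij})$ with row sums $a_i$ and column sums $a_j$, such that $Q_{ij}=0$ whenever $\cH(\Sigma_{ij})=0$. By the supply--demand theorem \cite{G}, this is equivalent to \eqref{hall}. The field terms in $G_q$ are bounded. So if $\mathcal S=\varnothing$, Theorem~\ref{th-gamma}(i) gives $\inf G_q\to\infty$.

Otherwise $G$ is continuous, strictly convex and coercive on the closed convex subset $\mathcal S$ of the reflexive space $L^{\alpha+1}(\Sigma,\cH)$. It therefore has a unique minimizer $\sigma_*$. The field terms are weakly continuous, so Theorem~\ref{th-gamma}(ii) gives $\limsup\inf G_q\le G(\sigma_*)$. By Theorem~\ref{th-gamma}(i), every sequence of asymptotic minimizers has a subsequence converging to some $\bmu_\sigma$ with $\sigma\in\mathcal S$ and $G(\sigma)\le\liminf G_q(\bmu_q)\le G(\sigma_*)$. Thus $\sigma=\sigma_*$, and both convergence assertions follow.

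If $f=0$, Jensen's inequality shows that $\sigma_*$ is constant on each $\Sigma_{ij}$. For two plates, the function \eqref{TF} minimizes $e\,\sigma^{\alpha+1}+2(f-c)\sigma$ pointwise over $\sigma\ge0$. Hence it minimizes $G$ on $\mathcal S$.\qed

\section{Proofs of Theorems \ref{th-any} and \ref{th-sharp}}

In this section $d\mathfrak m=(2\pi)^{-n}|\widehat{1_E}|^2\,d\zeta$. This is a finite measure, and
\begin{equation}\label{cov}
m_n(E\setminus(E+h))=\tfrac12\|\Delta_h1_E\|_1=\int(1-\cos h\cdot\zeta)\,d\mathfrak m(\zeta).
\end{equation}

\subsection{Proof of Theorem \ref{th-any}}
We begin with (ii). By \eqref{cov}, $\omega(r)=\int(1-\widehat\eta(r\zeta))\,d\mathfrak m$ and $\omega(2r)\le2\omega(r)$. Also $1-\widehat\eta(\zeta)\asymp\min\{1,|\zeta|^2\}$. Hence $\mathfrak m\{|r\zeta|\ge2^{-j}\}\le C\,2^j\omega(r)$ for $j\ge0$. Summing over $j$, we obtain
\begin{equation}\label{dyadic}
\int\min\{1,|r\zeta|^\beta\}\,d\mathfrak m\le C_\beta\,\omega(r)\qquad(\beta>1).
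\end{equation}

The function $u_r=1_E-\eta_r*1_E$ takes values in $[0,1]$ on $E$ and in $[-1,0]$ on $E^c$. Its positive and negative parts both have integral $\omega(r)$. By \eqref{dyadic} with $\beta=4-\alpha$, we have $\|u_r\|^2\le Cr^\alpha\omega(r)$. If $q\,\omega(r)\ge a$, the density $a\,u_r/\omega(r)$ is admissible. This gives the upper bound.

For $v=\eta_r*1_E$, \eqref{dyadic} with $\beta=\alpha$ gives $[v]^2\le Cr^{-\alpha}\omega(r)$. If $q\,\omega(r)\le a/(4\vartheta)$, every admissible $\nu=\mu^+-\mu^-$ satisfies $\int v\,d\nu\ge a-(1+\vartheta)\,q\,\omega(r)\ge a/2$. Hence $\|\nu\|^2\ge a^2/(4[v]^2)$, which is the lower bound. For the last assertion of (ii), take $r$ to be suitable multiples of $q^{-1/(n-d)}$.

If $P(E)<\infty$, part (i) is contained in Theorem~\ref{th-min}. Suppose that $P(E)=\infty$. Since $\int\nabla\eta=0$ and $|\nabla\eta_{r/2}|\le C\eta_r/r$, we have $\|\nabla(\eta_{r/2}*1_E)\|_1\le C\omega(r)/r$. Lower semicontinuity of the total variation therefore gives $\omega(r)/r\to\infty$ as $r\to0$.

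Let $\alpha>1$. The function $\omega$ is continuous and positive, with $\omega(0+)=0$. So for large $q$ we can choose $r=r(q)\to0$ with $q\,\omega(r)=a$. By (ii),
\[
q^{\alpha-1}W_q(E)\le C\,a^{\alpha+1}(r/\omega(r))^\alpha\to0 .
\]

Let $\alpha=1$, and put $u=\int_{1/q}^1u_r\,r^{-2}\,dr$. This function has the right signs, and $|u|\le q$. Each of its parts has integral $M=\int_{1/q}^1\omega(r)\,r^{-2}\,dr$, and $M/\log q\to\infty$. Moreover $\widehat u=\psi\,\widehat{1_E}$, where $0\le\psi(\zeta)\le C|\zeta|$ and $\int\psi\,d\mathfrak m=M$. Thus $\|u\|^2\le CM$. For large $q$ the density $a\,u/M$ is admissible, so $W_q(E)\le Ca^2/M=o(1/\log q)$.\qed

\subsection{Proof of Theorem \ref{th-sharp}}
We may assume that $P:=P(E)<\infty$. The inequality is invariant under dilations and under multiplication of the charges by a constant. So we may also assume that $q=1$ and $a=P$.

Let $\theta$ be uniformly distributed on the unit sphere of $\R^3$, and let $\theta'$ be its projection to $\R^n$; thus $\theta'=\theta$ if $n=3$. The distribution $\varsigma_s$ of $s\theta'$ has Fourier transform $\sin(s|\zeta|)/(s|\zeta|)$. We claim that
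\begin{equation}\label{wave}
\int(1-\cos s|\zeta|)\,d\mathfrak m\le\tfrac12\,|s|\,P\qquad(s\in\R).
\end{equation}
For $s\ge0$ put $\Omega(s)=\int m_n(E\setminus(E+h))\,d\varsigma_s(h)$. By \eqref{cov}, the left side of \eqref{wave} equals $(s\,\Omega(s))'$. For a unit vector $\bn\in\R^n$, the mean of $|\theta'\cdot\bn|$ is $1/2$. By (P4) and the triangle inequality, $\Omega$ is therefore Lipschitz with constant $P/4$. Since $\Omega(0)=0$, we get $(s\,\Omega)'\le sP/2$, as claimed.

Let $F$, $w$, $V$ and $t$ be as in \eqref{pair} and \eqref{tight}, with $\vartheta=1$. The function $w$ is even and compactly supported, and $\int w=t$. It is nonincreasing on $(0,\infty)$. This is clear for $\alpha=2$, and for $\alpha<2$ it follows from
\[
\Gamma(\alpha-1)\,w_0(x)=\int_{|x|}^1(r^2-x^2)^{\alpha/2-1}\,dr=\int_0^{\sqrt{1-x^2}}\frac{y^{\alpha-1}\,dy}{\sqrt{x^2+y^2}}\qquad(|x|<1).
\]
Hence $w$ is a positive mixture of the uniform distributions on intervals $(-s,s)$. The same mixture of the $\varsigma_s$ is a positive measure $\mathcal W$ on $\R^n$, of mass $t$, with $\widehat{\mathcal W}(\zeta)=\widehat w(|\zeta|)$.

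The function $F$ is even and convex on $(0,\infty)$, with $F'(0+)=-1$ and $F'(+\infty)=0$; for $\alpha<2$ see \eqref{slope}. Thus $-F''=2(\varepsilon_0-\varpi)$, where $\varepsilon_0$ is the Dirac measure at $0$ and $\varpi$ is an even probability measure. By \eqref{pair},
\[
|\zeta|^\alpha\,\widehat w=2(1-\widehat\varpi).
\]

Put $v=\mathcal W*1_E$. Then $0\le v\le t$ and $\int v=t\,m_n(E)$. With $\widehat w$ and $\widehat\varpi$ evaluated at $|\zeta|$, it follows that
\begin{equation}\label{two}
\|v-t1_E\|_1=2\int_E(t-v)\,dx=2\int(t-\widehat w)\,d\mathfrak m,\qquad[v]^2=2\int(\widehat w-\widehat\varpi\,\widehat w)\,d\mathfrak m .
\end{equation}
The function $j=w+\varpi*w$ is even and \emph{nonnegative}, with integral $2t$. By \eqref{two} and \eqref{wave},
\[
[v]^2+2\|v-t1_E\|_1=2\int_\R j(s)\int(1-\cos s|\zeta|)\,d\mathfrak m\,ds\le P\int_\R|s|\,j(s)\,ds .
\]

Now repeat this computation on the line, with $(0,\infty)$, $V$ and $d\zeta/(2\pi\zeta^2)$ in place of $E$, $v$ and $d\mathfrak m$. There \eqref{wave} is an equality with $P=1$. The identities \eqref{two} remain valid, since $\|V-t1_{(0,\infty)}\|_1=\int|s|\,w(s)\,ds$. Hence $\int|s|\,j(s)\,ds=k(V,t)$.

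Finally, let $\nu=\mu^+-\mu^-$ be admissible. Then $\int v\,d\nu\ge ta-\|v-t1_E\|_1$. By \eqref{dual} and \eqref{tight},
\[
\|\nu\|^2\ge2ta-k(V,t)\,P=e_\alpha(1)\,P .
\]
This is \eqref{sharp} for $q=1$ and $a=P$.\qed

\section{Examples}

\begin{example}
Let $D\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain, and let $1\le\alpha\le2$, $\mathbf A=(D,D^c)$, $a=1$ and $\vartheta=\infty$. Then \eqref{thick} holds and $\cH(\Sigma)=\cH(\partial D)$. By \cite[Theorems~6.1 and~7.1]{FZ}, for $q\,m_n(D)>1$ the minimum of $\kappa_\alpha(R\bmu,R\bmu)$ over $\mathcal E_q$ is attained. It equals the minimum of $g_D^\alpha(\mu,\mu)$ over probability measures $\mu\le q\,m_n|_D$, and the minimizer consists of the minimizing $\mu$ and its balayage onto $D^c$.

Theorem~\ref{th-min} now gives \eqref{green} with $C_{n,\alpha}=\gamma_{n,\alpha}\,e_\alpha(\infty)$. For $\alpha=1$, the right side of \eqref{green} is to be replaced by $\pi\gamma_{n,1}/(\cH(\partial D)\log q)$. In all these cases both $\mu$ and its balayage tend to the normalized surface measure on $\partial D$.
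\end{example}

\begin{example}
Place four half-open unit cubes $A_1,\dots,A_4$ in a row, with signs $+,-,+,-$. Let $a_1+a_3=a_2+a_4$ and $\vartheta<\infty$, and let there be no external field. Condition \eqref{hall} reduces to $a_1\le a_2$. If it holds, the three common faces receive the uniformly distributed charges $a_1$, $a_2-a_1$ and $a_4$, and
\[
\Lambda_q\inf_{\mathcal E_q}\|R\bmu\|^2\to e\,\bigl(a_1^{\alpha+1}+(a_2-a_1)^{\alpha+1}+a_4^{\alpha+1}\bigr).
\]
\end{example}

\begin{example}
Let $E\subset\R^2$ be the von Koch snowflake domain, and let $1<\alpha<2$. Every small disc centered on $\partial E$ has a fixed proportion of its area in $E$ and in $E^c$. Hence $\omega(r)\asymp r^{2-d}$ with $d=\log4/\log3$. By Theorem~\ref{th-any}, $W_q(E)\asymp q^{1-\alpha/(2-d)}$.
\end{example}

\begin{example}
Let $E\subset\R^3$ be a bounded Borel set, and let $g\in L^1(\R^3)$ satisfy $0\le g\le q$ on $E$, $-q\le g\le0$ off $E$, and $\int g_+=\int g_-=a>0$. For the Coulomb kernel, Theorem~\ref{th-sharp} reads
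\[
\iint\frac{g(x)\,g(y)}{|x-y|}\,dx\,dy\ge\frac{8\pi}3\,\frac{a^3}{q\,P(E)^2}.
\]
For every $E$ of finite perimeter, the ratio of the infimum of the left side to the right side tends to $1$ as $q\to\infty$.
\end{example}

\end{document}
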